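\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\smodels}{\textsc{SModelS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\muexp}{\mu_{\rm exp}}

\begin{document}

\begin{center}{\Large\textbf{Global likelihood analyses with overlapping signal regions}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Global reinterpretations of LHC searches combine the most sensitive set of mutually orthogonal signal regions and discard the rest. We show how to combine overlapping regions too, without knowing their overlaps or the correlations of their uncertainties. For simplified likelihoods, we construct a global likelihood ratio whose Asimov sensitivity is never below that of the best orthogonal combination and can exceed it by an arbitrarily large factor. The resulting limit has guaranteed coverage at any event yield. Its worst-case sensitivity is optimal up to a correction set by the weight of one event. The gain is illustrated with examples that can be checked by hand.}

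\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

A realistic model of new physics populates the signal regions (SRs) of many LHC searches at once, so it is best tested by combining them. Altakach et al.~\cite{v23} made this possible in \smodels~v2.3 by multiplying the likelihoods of analyses that the user declares to be uncorrelated. The orthogonal set can also be chosen automatically, so as to maximise the expected sensitivity at each parameter point. This was done for individual SRs by Araz et al.~\cite{taco}, and for 16 electroweak-ino searches in~\cite{ewino} with the combiner of~\cite{proto}. It remains the method of the most recent studies, both with \smodels~\cite{constantin} and with GAMBIT~\cite{gambit}.

The approach has two limitations. First, of any two SRs that may share events, at least one is dropped. The overlaps could be estimated from large simulated samples~\cite{openmc}, but they are not part of a database of efficiency maps. Second, the confidence level rests on asymptotic formulae~\cite{ccgv}, although the most sensitive SRs often contain few events.

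For Gaussian data, unknown correlations can be handled by covariance intersection~\cite{ci}, by conservative choices of the correlation coefficients~\cite{blue}, or by the robust statistics and inflation factors of Koch~\cite{koch}. Event counts carry more structure, since two SRs cannot share more events than the smaller one contains. A tight SR and a loose SR are therefore only weakly correlated through their counts, whatever their cuts are.

In this paper, we use this structure to address both limitations within the simplified likelihood with Gaussian background uncertainties (SLv1)~\cite{sl}. Every SR receives a weight, determined by a convex optimisation. We prove that the weighted combination has the stated coverage for all overlaps, correlations and yields, that its Asimov sensitivity is at least that of every orthogonal combination, and that it is nearly optimal among all valid procedures. When the backgrounds are known exactly and no SRs are known to be orthogonal, the weights follow from a concave hull.

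Two existing ideas enter the construction. Deriving a test from a least favourable pair of distributions by convex duality is due to earlier work in statistics; the closest versions are those of Goldenshluger, Juditsky and Nemirovski~\cite{gjn} and the growth-optimal e-values of Gr\"unwald, de~Heide and Koolen~\cite{safe}. Their general error bounds rest on Markov's inequality, which at 95\% confidence level (CL) would cost more than the combination typically gains. We avoid this loss with a Gaussian tail bound of the kind proved by Zubkov and Serov~\cite{zs} for the binomial distribution and by Harremo\"es~\cite{harremoes} for several classical families, including the Poisson one. We extend it to arbitrary weighted sums of Poisson variables plus Gaussian noise. To our knowledge, this extension and the combination built on it are new.

Section~\ref{sec:llhd} defines the combination and states its properties. The required input is discussed in section~\ref{sec:database}, and the size of the gain in section~\ref{sec:physics}. We conclude in section~\ref{sec:conclusions}. The proofs are collected in Appendices~\ref{app:tail}--\ref{app:hull}. All results are analytic; no software implementation or parameter scan is reported.

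%======================================================================
\section{Likelihood calculation}\label{sec:llhd}
%======================================================================

Consider $N$ SRs with observed counts $n_i$ and predicted signal yields $\mu s_i$, where $\mu\geq0$ is the signal strength and $s_i\ge 0$. We sort the events into \emph{cells}: cell $C\subseteq\{1,\dots,N\}$ holds the events that pass the SRs in $C$ and no others. The allowed cells are all non-empty sets containing no pair of SRs known to be orthogonal. In particular, each single SR is an allowed cell. Different cells are disjoint, so their counts $X_C$ are independent, and
\begin{equation}
 n_i=\sum_{C\ni i}X_C\equiv(AX)_i\,,\qquad X_C\sim{\rm Pois}(\lambda_C)\,,\qquad \lambda_C=\mu\sigma_C+\beta_C\,.
\end{equation}
The $X_C$ are not observed. The signal yields $\sigma_C\ge0$ are unknown apart from $A\sigma=s$, and the background yields $\beta_C\geq 0$ are unknown.

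As in the frequentist reading of the SLv1, the background estimate is an independent Gaussian measurement,
\begin{equation}
 \hat b\sim\mathcal N(A\beta,V)\,,\qquad V\in\mathcal V\,,
\end{equation}
and signal uncertainties are neglected. The set $\mathcal V$ of possible covariance matrices is compact and convex. Typically it consists of all positive semi-definite matrices with the published entries, and with zeros between analyses declared uncorrelated. We call $(\sigma,\beta,V)$ a \emph{configuration}. A test of $\mu$ is \emph{valid} at level $\alpha$ if it wrongly excludes $\mu$ with probability at most $\alpha$ in every configuration.

%----------------------------------------------------------------------
\subsection{Combination of overlapping signal regions}
%----------------------------------------------------------------------

We assign three real weights to each SR: $u_i$ for the signal, $v_i$ for the background estimate and $w_i$ for the observed count. Writing $w(C)=\sum_{i\in C}w_i$, and likewise for $u$ and $v$, we call the weights \emph{admissible} if
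\begin{equation}\label{eq:adm}
 u(C)\le1-e^{-w(C)}\quad\text{and}\quad v(C)\le1-e^{-w(C)}\qquad\text{for all allowed cells }C\,.
\end{equation}
These conditions are convex. The combined statistic is
\begin{equation}\label{eq:ell}
 \ell_\mu(n,\hat b)=\mu\,u\cdot s+v\cdot\hat b-w\cdot n-\tfrac12\delta^2(v)\,,\qquad \delta^2(v)=\max_{V\in\mathcal V}v^TVv\,,
\end{equation}
and large values disfavour the signal. A single event in cell $C$ lowers $\ell_\mu$ by $w(C)$. The range of these steps is
\begin{equation}
 \Delta=\max\{0,\max_Cw(C)\}-\min\{0,\min_Cw(C)\}\,.
\end{equation}
For non-negative weights, $\Delta$ is the largest weight that one event can carry. We denote the standard normal distribution function by $\Phi$.

\paragraph{Result 1 (coverage).} \emph{For admissible weights chosen independently of $(n,\hat b)$, for every configuration and every $z>0$,}
\begin{equation}\label{eq:coverage}
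 P_\mu\big(\ell_\mu\ge\Delta+\tfrac12z^2\big)\le\Phi(-z)\,.
\end{equation}

The proof is given in Appendix~\ref{app:tail}. Thus $Z=\sqrt{2\max(\ell_\mu-\Delta,0)}$ is a conservative exclusion significance at any yield. It is the familiar square root of twice a log-likelihood ratio, corrected by one event. At 95\% CL the threshold on $\ell_\mu$ is $1.35+\Delta$, whereas Markov's inequality would require $\ln20=3.00$.

For $u\cdot s>0$, eq.~\eqref{eq:coverage} gives an upper limit with coverage at least $\Phi(z)$ in closed form,
\begin{equation}\label{eq:limit}
 \mu_{\rm up}=\frac{w\cdot n-v\cdot\hat b+\frac12\delta^2(v)+\Delta+\frac12z^2}{u\cdot s}\,.
\end{equation}
If all $u_i\ge0$, the limit also holds when the $s_i$ underestimate the true yields, as happens when simplified-model topologies are missing.

%----------------------------------------------------------------------
\subsection{Comparison with the combination of orthogonal analyses}
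%----------------------------------------------------------------------

The weights are chosen to maximise the sensitivity on the Asimov data $n=\hat b=b$, where $b_i>0$ is a fixed reference background:
\begin{equation}\label{eq:Q}
 Q(\mu)=2\max_{\text{admissible }u,v,w}\ell_\mu(b,b)\,.
\end{equation}
To compare this with existing methods, let $d(x,\lambda)=x\ln(x/\lambda)-x+\lambda$. Call a set $I$ of SRs an \emph{orthogonal combination} if its members are pairwise orthogonal and their covariance $V_I$ is the same for all $V\in\mathcal V$. Its SLv1 profile likelihood ratio on the Asimov data is
\begin{equation}\label{eq:qI}
 q_I(\mu)=\min_\theta\Big[2\sum_{i\in I}d(b_i,\,\mu s_i+b_i+\theta_i)+\theta^TV_I^{-1}\theta\Big]\,.
\end{equation}
The best SR, the product of SLv1 likelihoods in~\cite{v23}, and the sets selected in~\cite{taco,ewino,gambit} when described by the SLv1, are all particular choices of $I$.

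\paragraph{Result 2 (sensitivity).} \emph{For $\mu>0$ the maximum in eq.~\eqref{eq:Q} is attained, and}\footnote{For singular $V$, $\theta^TV^{-1}\theta$ is defined by the pseudo-inverse if $\theta$ is in the range of $V$, and is infinite otherwise. Also, $d(0,\lambda)=\lambda$, and $d(x,0)=\infty$ for $x>0$.}
\begin{equation}\label{eq:dual}
 Q(\mu)=\min\Big[2\sum_Cd(x_C,\,\mu\sigma_C+\beta_C)+\theta^TV^{-1}\theta\Big]\,,
\end{equation}
\emph{where the minimum is over $x,\sigma,\beta\ge0$, $\theta$ and $V\in\mathcal V$ with $Ax=b$, $A\sigma=s$ and $A\beta=b+\theta$. Consequently}
\begin{equation}\label{eq:dom}
 Q(\mu)\ge q_I(\mu)\qquad\text{\emph{for every orthogonal combination }}I\,.
\end{equation}

Equation~\eqref{eq:dual} says that $Q$ is the ordinary Asimov statistic of the cells, evaluated for the least favourable overlaps and correlations. With the optimal weights, $\ell_\mu$ is exactly the log-likelihood ratio of the two hypotheses that attain this minimum. Both facts are proved in Appendix~\ref{app:dual}. If all SRs are orthogonal and $V$ is known, eq.~\eqref{eq:dual} reduces to eq.~\eqref{eq:qI} with non-negative backgrounds, and the sensitivity of~\cite{v23} is recovered.

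The next result shows that little is left to gain without further information.

\paragraph{Result 3 (optimality).} \emph{Fix $\mu>0$ and optimal weights, and write $Q=Q(\mu)$.}
\begin{enumerate}
\item[(a)] \emph{In every background-only configuration with $A\beta=b$, one has $Z^2\ge Q-4\Delta$ with probability at least $1/2$.}
\item[(b)] \emph{Let $Q>2\Delta^2e^\Delta$. There is a background-only configuration with $A\beta=b$ in which any test that is valid at level $\Phi(-z)$, $z\geq0$, can exclude $\mu$ with probability at least $1/2$ only if}
\begin{equation}\label{eq:converse}
 z^2\le Q+4\Delta+8\Delta^2e^\Delta/Q\,.
\end{equation}
\end{enumerate}

Part (b) applies to any function of the data, linear or not. In the regime of the asymptotic formulae, where single events do not matter and $\Delta\to0$, the two bounds meet. The best median significance that can be guaranteed is then $\sqrt Q$, and our combination attains it.

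%----------------------------------------------------------------------
\subsection{Expected and observed limits}
%----------------------------------------------------------------------

The asymptotic expected 95\% ${\rm CL}_s$ limit~\cite{read,ccgv} of an orthogonal combination solves $q_I(\mu)=1.96^2$. We accordingly define $\muexp$ by $Q(\muexp)=1.96^2$, and $r_{\rm exp}=1/\muexp$. The function $Q$ is a maximum of affine functions of $\mu$, is non-negative and vanishes at $\mu=0$, so it is non-decreasing. By eq.~\eqref{eq:dom}, $r_{\rm exp}$ is at least that of the best orthogonal combination at every parameter point.

For the observed limit we fix the weights at $\muexp$. They have $u\cdot s>0$, because $v_i\le w_i$ and $Q>0$. With $\hat\mu=[w\cdot(n-b)-v\cdot(\hat b-b)]/(u\cdot s)$ and $z=1.645$, eq.~\eqref{eq:limit} becomes
\begin{equation}\label{eq:obs}
 \mu_{\rm up}=\muexp+\hat\mu+\frac{\Delta-0.568}{u\cdot s}\,,
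\end{equation}
where $0.568=(1.960^2-1.645^2)/2$ up to rounding. To keep the usual protection against downward fluctuations, one can report
\begin{equation}
 \mu_{95}=\max\Big\{\mu_{\rm up}\,,\ \hat\mu+\epsilon\,\Phi^{-1}\big(1-0.05\,\Phi(\hat\mu/\epsilon)\big)\Big\}\,,\qquad\epsilon=\muexp/1.96\,.
\end{equation}
The second entry is the Gaussian ${\rm CL}_s$ formula. Raising a limit cannot reduce its coverage, so $\mu_{95}$ covers with probability at least 95\%.

On the Asimov data, $\mu_{95}=\muexp$ whenever $\Delta\le0.56$: the margin built into ${\rm CL}_s$ then pays for the one-event correction. For larger $\Delta$, which occurs at very low backgrounds, the guarantee has the cost shown in eq.~\eqref{eq:obs}. As in any combination, the observed limit can move in either direction when more SRs are included.

%======================================================================
\section{Database requirements}\label{sec:database}
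%======================================================================

The combination needs the signal yields, the observed counts, the backgrounds with their published covariances, and a combinability matrix. Orthogonal combinations require the same input. A pair of SRs of doubtful status can simply be marked as overlapping.

\paragraph{Unknown correlations:} For a group of analyses $a$ with covariances $V_a$ and arbitrary correlations between them,
\begin{equation}\label{eq:delta}
 \delta(v)=\sum_a\sqrt{v_a^TV_av_a}\,.
\end{equation}
This is the Cauchy--Schwarz bound, attained when the $v_a\cdot\hat b_a$ are fully correlated. Uncorrelated groups add in quadrature.

\paragraph{Number of cells:} The cells of a group need not be listed. Suppose that each analysis has disjoint SRs, so that a cell contains at most one SR from each. From $e^{-t}=\max_{y>0}(y-y\ln y-yt)$ we obtain
\begin{equation}
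 \max_C\big[v(C)+e^{-w(C)}\big]=\max_{y>0}\Big\{y-y\ln y+\sum_a\max\big[0,\max_{i\in a}(v_i-yw_i)\big]\Big\}\,,
\end{equation}
where the left side includes the empty set. Admissibility requires this to be at most 1, and likewise for $u$, which is a one-dimensional check. Result~1 holds for all admissible weights, so an incomplete optimisation does not affect the coverage.

\paragraph{Scope:} Result~1 requires the reference $b$ to be fixed independently of the data, for instance by the pre-fit simulation. It need not equal the true background. Setting $b=\hat b$, as is customary when selecting the best SR or the best combination, introduces a dependence that Result~1 does not cover unless the backgrounds are known exactly. Skewed simplified likelihoods and full \textsc{HistFactory} models are also outside the present treatment.

%======================================================================
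\section{Physics impact}\label{sec:physics}
%======================================================================

We begin with the case in which current methods can use only the best SR: every SR may overlap with every other. Assume for now that the backgrounds are known exactly, $\mathcal V=\{0\}$.

Plot the SRs as points $(b_i,s_i)$, and let $h$ be the smallest concave, non-decreasing function with $h(0)=0$ and $h(b_i)\ge s_i$ for all $i$. Label the SRs at its corners $k=1,\dots,m$ in order of increasing background. With $b_0=s_0=0$, set
\begin{equation}
 B_k=b_k-b_{k-1}\,,\qquad S_k=s_k-s_{k-1}\,,\qquad W_k=\ln(1+\mu S_k/B_k)\,,\qquad W_{m+1}=0\,.
\end{equation}

\paragraph{Result 4 (hull rule).} \emph{In this case}
\begin{equation}\label{eq:hull}
 Q(\mu)=2\sum_{k=1}^m(\mu S_k-B_kW_k)\,,
\end{equation}
\emph{with optimal weights $w_k=W_k-W_{k+1}$ and $u_k=v_k=e^{-W_{k+1}}-e^{-W_k}$ at the corners, and zero elsewhere. The value $Q$ is strictly larger than that of the best SR, unless one SR has both the largest $s_i$ and the largest $s_i/b_i$.}

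\medskip
In other words, one keeps the SRs at the corners and treats them as if they were nested. The limit is valid whether or not they are. The proof is given in Appendix~\ref{app:hull}.

The gain can be arbitrarily large. Take $m$ SRs with $b_k=4^kB$ and $s_k=\sqrt{b_k}$, and let $B\to\infty$. Each SR alone gives $q_I\to\mu^2$. In eq.~\eqref{eq:hull}, the first term tends to $\mu^2$ and each further term to $\mu^2S_k^2/B_k=\mu^2/3$. Hence
\begin{equation}
 \frac{r_{\rm exp}(\text{all SRs})}{r_{\rm exp}(\text{best orthogonal combination})}\ \longrightarrow\ \sqrt{\frac{m+2}{3}}\,.
\end{equation}
With four SRs this equals the effect of doubling the luminosity.

A hierarchy of yields is not the only source of improvement. Consider five SRs with equal yields $(b,s)$ and exact backgrounds, arranged in a ring so that each may overlap only with its two neighbours. An orthogonal combination contains at most two of them and gives $2q$, with $q=2d(b,b+\mu s)$. The weights $w_i=W/2$ and $u_i=v_i=(1-e^{-W})/2$, with $W=\ln(1+\mu s/b)$, are admissible and give $Q\ge\frac52q$.

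Finally, we include systematic uncertainties and finite yields. Take a tight and a loose SR with the illustrative values
\begin{equation}
 b_1=20\pm2\,,\quad s_1=10\,,\qquad b_2=500\pm25\,,\quad s_2=60\,.
\end{equation}
Neither their overlap nor the correlation of their uncertainties is known. We test $\mu=1$ on the Asimov data. Inserting $\theta=-1.22$ and $\theta=-32.5$ in eq.~\eqref{eq:qI} gives $q_{\{1\}}\le3.38$ and $q_{\{2\}}\le3.15$. For the combination we choose
\begin{equation}
 u=v=(0.23,\,0.037)\,,\qquad w_2=-\ln0.963\,,\qquad \Delta=w_1+w_2=-\ln0.733=0.311\,.
\end{equation}
Condition~\eqref{eq:adm} holds with equality for the cells $\{2\}$ and $\{1,2\}$. For the cell $\{1\}$ it reads $0.23\le1-0.733/0.963=0.239$. Equation~\eqref{eq:delta} gives $\delta(v)=1.385$, and so
\begin{equation}
 \ell_1(b,b)=27.62+20\ln0.733+480\ln0.963-\tfrac12(1.385)^2=2.352\,.
\end{equation}
With ${\rm CL}_s=2\Phi(-Z)$ on the Asimov data, the results are:

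\begin{center}
\begin{tabular}{l|c|c|c}
 Method & $Z^2$ & ${\rm CL}_s$ & excluded \\ \hline
 tight SR, asymptotic & $\le3.38$ & $>0.065$ & no \\
 loose SR, asymptotic & $\le3.15$ & $>0.075$ & no \\
 both SRs, asymptotic & $4.70$ & $0.030$ & yes \\
 both SRs, with one-event correction & $4.08$ & $0.043$ & yes
\end{tabular}
\end{center}

\noindent
No orthogonal combination is expected to exclude this point. Ours is, even though it alone is charged the finite-sample correction and it allows the two uncertainties to be fully correlated.

The improvement is not universal. Two overlapping SRs with the same yields and uncertainties might be the same SR, so nothing can be gained from the second. The examples point to gains where SRs of comparable sensitivity have very different backgrounds, and where the uncertainties are not dominated by systematics that could be common to them.

%======================================================================
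\section{Conclusions}\label{sec:conclusions}
%======================================================================

Orthogonality is not needed to combine LHC searches. For simplified likelihoods, the statistic~\eqref{eq:ell} combines any collection of SRs using only the input that orthogonal combinations already require.

Its Asimov sensitivity is at least that of the product likelihood of~\cite{v23} and of the optimised orthogonal sets used since, and it can be larger by any factor. The limit has guaranteed coverage for all overlaps, correlations and yields, a guarantee that is useful even when nothing overlaps. Up to a one-event correction, no valid procedure can guarantee a higher median significance.

How much mass reach this adds for a given model remains to be determined by a scan over a real database. Extending the construction to full statistical models is the other natural next step.

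\appendix
%======================================================================
\section{Tail bound and proof of Result 1}\label{app:tail}
%======================================================================

\paragraph{Lemma.} \emph{Let $Y=y_0+G+\sum_Cj_CX_C$ be non-constant, where $G\sim\mathcal N(0,\tau^2)$ with $\tau\ge0$ and the finitely many $X_C\sim{\rm Pois}(\lambda_C)$ are independent. Suppose $-a\le j_C\le c$ with $a,c\ge0$, and put $\Delta=a+c$. Let $K(\eta)=\ln\E e^{\eta Y}$. For any real $\hat\eta$, set $t=K'(\hat\eta)$ and $\zeta={\rm sgn}(\hat\eta)\sqrt{2[\hat\eta t-K(\hat\eta)]}$. Then}
\begin{equation}\label{eq:lemma}
 P(Y\le t-\Delta)\le\Phi(\zeta)\,,\qquad P(Y\ge t+\Delta)\le\Phi(-\zeta)\,.
\end{equation}

The second inequality is the first one applied to $-Y$. To prove the first, we differentiate both sides along the exponential family generated by $Y$ and show that the ratio of the derivatives is monotone. Comparisons of this type are used in~\cite{zs,harremoes} for laws with explicit densities.

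\paragraph{Step 1: the exact probability.} Put $x=t-\Delta$. Let $P_\eta$ have density $e^{\eta Y-K(\eta)}$ with respect to $P$. Under $P_\eta$ the variables remain independent, the rates become $\lambda_Ce^{\eta j_C}$, and $G$ has mean $\eta\tau^2$. Define $F(\eta)=P_\eta(Y\le x)$ and
\begin{equation}
 M(\eta)=-F'(\eta)=\E_\eta\big[(Y-K'(\eta))\,\one\{Y>x\}\big]\,.
\end{equation}
We apply the Poisson identity $\E[(X-\lambda)f(X)]=\lambda\E[f(X+1)-f(X)]$ to each $X_C$, and integrate by parts in $G$. This gives
\begin{equation}
 e^{K(\eta)}M(\eta)=\tau^2p(x)\,e^{\eta x}+\sum_C\lambda_C|j_C|\;\E\big[e^{\eta(Y+j_C)}\,\one_{E_C}\big]\,.
\end{equation}
Here $p$ is the density of $Y$ under $P$, the first term being absent if $\tau=0$. The event $E_C$ is that exactly one of $Y$ and $Y+j_C$ exceeds $x$. On $E_C$ we have $Y+j_C\le x+c=t-a$. All terms are non-negative, so
\begin{equation}\label{eq:mono1}
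 e^{K(\eta)-\eta(t-a)}M(\eta)\quad\text{is non-negative and non-increasing in }\eta\,.
\end{equation}

\paragraph{Step 2: the Gaussian expression.} Let $k(\eta)=K(\eta)-K(\hat\eta)-(\eta-\hat\eta)t$. This function has $k''>0$ and a double zero at $\hat\eta$. Therefore $\rho(\eta)={\rm sgn}(\eta-\hat\eta)\sqrt{2k(\eta)}$ is smooth, has $\rho'>0$, runs from $-\infty$ to $\infty$, and satisfies $\rho(0)=-\zeta$. The function
\begin{equation}\label{eq:psi}
 \psi(\eta)=\frac{d}{d\eta}\Phi(\rho(\eta))\ \propto\ e^{-K(\eta)+\eta t}\rho'(\eta)
\end{equation}
is thus a probability density with $\int_0^\infty\psi=\Phi(\zeta)$.

We claim that $e^{a\eta}\rho'(\eta)$ is non-decreasing. From $\rho'=k'/\rho$ we find, for $\eta\ne\hat\eta$,
\begin{equation}
 (\ln\rho')'+a=\frac{D}{2kk'}\,,\qquad D=2kk''-k'^2+2akk'\,.
\end{equation}
Now $D(\hat\eta)=0$ and $D'=2k(k'''+ak'')+2ak'^2\ge0$, because
\begin{equation}
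 k'''+ak''=a\tau^2+\sum_C\lambda_Cj_C^2(j_C+a)e^{\eta j_C}\ge0\,.
\end{equation}
So $D/k'\ge0$ on both sides of $\hat\eta$, which proves the claim.

\paragraph{Step 3: comparison.} By eq.~\eqref{eq:psi}, the ratio $M/\psi$ is proportional to the function in~\eqref{eq:mono1} divided by $e^{a\eta}\rho'$. It is therefore non-increasing, and its $\psi$-average over $(0,\infty)$ is at most its $\psi$-average over the real line. The latter equals $\int M=F(-\infty)-F(\infty)\le1$. Moreover $F(\infty)=0$, since changing measure from $P_{\hat\eta}$ gives $F(\eta)\le P_\eta(Y\le t)\le e^{-k(\eta)}$ for $\eta>\hat\eta$. Hence
\begin{equation}
 P(Y\le x)=F(0)=\int_0^\infty M\le\int_0^\infty\psi=\Phi(\zeta)\,.\qquad\square
\end{equation}

\paragraph{Proof of Result 1.} In any configuration, $Y=\ell_\mu$ has the form of the Lemma, with $j_C=-w(C)$ and $\tau^2=v^TVv$. Using $u\cdot s=\sum_C\sigma_Cu(C)$ and $v\cdot A\beta=\sum_C\beta_Cv(C)$,
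\begin{align}\label{eq:K1}
 K(1)={}&\sum_C\mu\sigma_C\big[u(C)-1+e^{-w(C)}\big]+\sum_C\beta_C\big[v(C)-1+e^{-w(C)}\big]\nonumber\\
 &+\tfrac12\big[v^TVv-\delta^2(v)\big]\ \le\ 0\,.
\end{align}
By convexity, $K'(0)\le K(1)\le0$. Let $t=z^2/2>0$. If $t=K'(\hat\eta)$ for some $\hat\eta$, then $\hat\eta>0$ and
\begin{equation}
 \tfrac12\zeta^2=\sup_\eta[\eta t-K(\eta)]\ge t-K(1)\ge\tfrac12z^2\,,
\end{equation}
so eq.~\eqref{eq:lemma} gives eq.~\eqref{eq:coverage}. Otherwise $K'<t$ everywhere, and hence $Y\le t$ almost surely. The probability in eq.~\eqref{eq:coverage} then vanishes if $\Delta>0$. It also vanishes if $\Delta=0$, since $Y$ is then a Gaussian bounded from above, that is, a constant equal to $K(1)\le0$. \hfill$\square$

%======================================================================
\section{Proofs of Results 2 and 3}\label{app:dual}
%======================================================================

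\paragraph{Weak duality.} Let $T$ be half of the bracket in eq.~\eqref{eq:dual}, at a feasible point where it is finite. For any admissible weights, the constraints give the identity
\begin{align}\label{eq:gap}
 T-\ell_\mu(b,b)={}&\sum_Cd\big(x_C,\lambda_Ce^{-w(C)}\big)+\tfrac12(\theta+Vv)^TV^{-1}(\theta+Vv)-K(1)\,,
\end{align}
where $K(1)$ is the expression in eq.~\eqref{eq:K1}. All three contributions are non-negative. The minimum of $T$ is attained, because $T$ is lower semicontinuous and has bounded sublevel sets on the closed feasible set.

\paragraph{Strong duality.} Let $J(y,s',b')$ be the infimum of $\sum_Cd(x_C,\sigma'_C+\beta_C)+\frac12\theta^TV^{-1}\theta$ over $x,\sigma',\beta\geq0$, $\theta$ and $V\in\mathcal V$, subject to $Ax=y$, $A\sigma'=s'$ and $A\beta=b'+\theta$. Then $\min T=J(b,\mu s,b)$. The function $J$ is convex, since $d$ and $\theta^TV^{-1}\theta$ are jointly convex.

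Suppose first that all $s_i>0$. Putting all yields in the single-SR cells, with $\theta=0$, shows that $J$ is finite near $(b,\mu s,b)$. A convex function has a subgradient at every interior point of its domain, and there it satisfies Fenchel's inequality with equality~\cite[Theorems 23.4 and 23.5]{rock}. Calling the subgradient $(-w,u,v)$, we have
\begin{equation}
 J(b,\mu s,b)=\mu\,u\cdot s+v\cdot b-w\cdot b-J^*\,,
\end{equation}
with the finite conjugate
\begin{equation}
 J^*=\sup\Big\{\sum_C\big[u(C)\sigma'_C+v(C)\beta_C-w(C)x_C-d(x_C,\sigma'_C+\beta_C)\big]-v\cdot\theta-\tfrac12\theta^TV^{-1}\theta\Big\}\,.
\end{equation}
The supremum is over $x,\sigma',\beta\ge0$, $\theta$ and $V\in\mathcal V$, with no further constraints. Maximising over $x_C$ replaces the last two terms in the square bracket by $-(\sigma'_C+\beta_C)(1-e^{-w(C)})$. The supremum over $\sigma'$ and $\beta$ is then finite only if eq.~\eqref{eq:adm} holds, in which case it is zero. The supremum over $\theta$ and $V$ is $\frac12\delta^2(v)$. The weights are therefore admissible and $\min T=\ell_\mu(b,b)$, which proves eq.~\eqref{eq:dual}.

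If some $s_i=0$, we repeat the argument with those components of $s'$ held at zero. It leaves the corresponding $u_i$ undetermined and gives no condition on $u(C)$ for cells containing them. Taking these $u_i$ sufficiently negative satisfies eq.~\eqref{eq:adm} without changing $\ell_\mu$.

\paragraph{Proof of eq.~\eqref{eq:dom}.} The function $d$ is non-negative, convex and homogeneous of degree one, and hence subadditive. Each cell contains at most one member of $I$, so
\begin{equation}
 \sum_Cd(x_C,\lambda_C)\ge\sum_{i\in I}\sum_{C\ni i}d(x_C,\lambda_C)\ge\sum_{i\in I}d(b_i,\mu s_i+b_i+\theta_i)\,.
\end{equation}
Also $\theta^TV^{-1}\theta=\sup_y(2y\cdot\theta-y^TVy)\ge\theta_I^TV_I^{-1}\theta_I$, as one sees by restricting $y$ to $I$. Adding the two bounds gives $Q\ge q_I$. \hfill$\square$

\paragraph{The least favourable pair.} At the optimum, each term in eq.~\eqref{eq:gap} vanishes:
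\begin{equation}
 x_C=\lambda_Ce^{-w(C)}\,,\qquad\theta=-Vv\,,\qquad K(1)=0\,.
\end{equation}
Let $P_0$ be the signal configuration $(\sigma,\beta,V)$ that attains the minimum. Let $P_1$ be the background-only configuration with cell rates $x_C$ and $\hat b\sim\mathcal N(b,V)$. Reweighting $P_0$ by $e^{\ell_\mu}$ preserves the normalisation, turns the rates into $\lambda_Ce^{-w(C)}=x_C$, and moves the mean of $\hat b$ to $b+\theta+Vv=b$. Thus $dP_1/dP_0=e^{\ell_\mu}$.

\paragraph{Proof of Result 3(a).} The statistic is affine in the data, so its mean is $Q/2$ in every background-only configuration with $A\beta=b$. If it is constant, the claim is immediate. Otherwise the Lemma with $\hat\eta=0$ gives $P(\ell_\mu\le Q/2-\Delta)\le1/2$. \hfill$\square$

\paragraph{Proof of Result 3(b).} Note that $Q>0$ implies $\Delta>0$, since $w=0$ forces $u,v\le0$. Let $K$ be the cumulant generating function of $\ell_\mu$ under $P_0$. Then $K(0)=K(1)=0$, $K'(1)=Q/2$ and $|K'''|\le\Delta K''$. With $\kappa=K''(1)$,
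\begin{equation}
 \tfrac12Q=\int_0^1\eta K''(\eta)\,d\eta\le\tfrac12\kappa e^\Delta\,,\qquad\text{so that}\qquad\kappa\ge Qe^{-\Delta}>2\Delta^2\,.
\end{equation}

Put $y=Q/2+\Delta$. The Lemma with $\hat\eta=0$, applied under $P_1$, gives $P_1(\ell_\mu\ge y)\le1/2$. By the Neyman--Pearson lemma, any test that rejects with probability at least $1/2$ under $P_1$ rejects with probability at least $P_0(\ell_\mu\ge y)$ under $P_0$. It remains to bound this probability from below.

For $g\ge0$ we have $K''(1+g)\ge\kappa e^{-\Delta g}$. Since $\kappa/\Delta>2\Delta$, it follows that $K'$ reaches the value $t=Q/2+2\Delta$ at some $\hat\eta>1$. The Lemma under $P_0$ then gives $P_0(\ell_\mu\ge y)\ge\Phi(-\zeta)$. Integrating the bound on $K''$ twice, and setting $\xi=2\Delta^2/\kappa<1$, we find
\begin{align}
 \tfrac12\zeta^2&\le t+\sup_{g\ge0}\Big[2\Delta g-\frac{\kappa}{\Delta^2}\big(e^{-\Delta g}-1+\Delta g\big)\Big]\nonumber\\
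 &=t+\frac{\kappa}{\Delta^2}\big[\xi+(1-\xi)\ln(1-\xi)\big]\ \le\ t+\frac{\kappa\xi^2}{\Delta^2}=t+\frac{4\Delta^2}{\kappa}\,.
\end{align}
Validity requires $\Phi(-z)\ge\Phi(-\zeta)$. Together with $\kappa\ge Qe^{-\Delta}$, this yields eq.~\eqref{eq:converse}. \hfill$\square$

%======================================================================
\section{Proof of Result 4}\label{app:hull}
%======================================================================

\paragraph{Lower bound.} The slopes $S_k/B_k$ are positive and decreasing, so $w_k>0$ and $\sum_{l>k}w_l=W_{k+1}$. SRs away from the corners have zero weight and can be ignored. For any set $C$ of corners, a telescoping sum gives
\begin{equation}
 1-e^{-w(C)}=\sum_{k\in C}(1-e^{-w_k})\exp\Big(-\!\!\sum_{l\in C,\,l>k}\!\!w_l\Big)\ \ge\ \sum_{k\in C}(1-e^{-w_k})\,e^{-W_{k+1}}=v(C)\,.
\end{equation}
The weights are therefore admissible. Summation by parts gives
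\begin{equation}
 \ell_\mu(b,b)=\sum_k\big[(1-e^{-W_k})(\mu S_k+B_k)-W_kB_k\big]=\sum_k(\mu S_k-B_kW_k)\,.
\end{equation}

\paragraph{Upper bound.} We construct overlaps for which no more can be achieved. Distribute events on the half-line $y\ge0$, with background density 1 and signal density $f=h'$. The interval $[y,y+b_i]$ contains background $b_i$. As $y$ increases, its signal content falls continuously from $h(b_i)\ge s_i$ to zero, so it equals $s_i$ at some position. Take that interval as SR $i$.

These intervals define cell yields $\sigma$ and $x=\beta$ that are feasible in eq.~\eqref{eq:dual}, with $\theta=0$. Let $\varphi(f)=d(1,1+\mu f)$, which is non-negative and strictly convex, and vanishes only at $f=0$. Jensen's inequality in each cell gives
\begin{equation}
 \tfrac12Q\le\sum_Cd(\beta_C,\beta_C+\mu\sigma_C)\le\int_0^\infty\varphi(f(y))\,dy=\sum_k(\mu S_k-B_kW_k)\,,
\end{equation}
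which matches the lower bound.

\paragraph{Strictness.} Applied to the interval of SR $i$ alone, the same inequality gives $d(b_i,b_i+\mu s_i)\le\int_0^\infty\varphi(f)\,dy$. Equality requires $f$ to be constant on that interval and zero elsewhere, which is impossible if $m\ge2$. Finally, $m=1$ precisely when one SR has both the largest $s_i$ and the largest $s_i/b_i$. \hfill$\square$

\end{document}
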